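\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[subsection]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\newtheorem*{gps}{Ganatra--Pardon--Shende Theorem}

\def\R{\mathbb R}\def\C{\mathbb C}\def\Z{\mathbb Z}\def\Q{\mathbb Q}
\def\CA{\mathcal A}\def\CB{\mathcal B}\def\CF{\mathcal F}\def\CG{\mathcal G}
\def\CH{\mathcal H}\def\CR{\mathcal R}\def\CS{\mathcal S}\def\CT{\mathcal T}
\def\CW{\mathcal W}\def\CZ{\mathcal Z}
\def\Hom{\operatorname{Hom}}\def\Sym{\operatorname{Sym}}
\def\ol{\overline}\def\eps{\epsilon}

\begin{document}

\title{Constructible Sheaves as Twisted Complexes of Three Branes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Nadler--Zaslow embedding sends a constructible complex on a compact real analytic manifold $X$ to a twisted complex of Lagrangian branes in $T^*X$. We ask how many terms are needed. Working in the partially wrapped Fukaya category, we prove that every twisted complex, and in particular every constructible complex, is isomorphic to a twisted complex of three embedded exact branes, whatever the dimension of $X$. The bound is optimal. One brane is never enough, and two are not enough when $X$ is orientable with odd Euler characteristic.
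\end{abstract}

\maketitle

{\tiny\tableofcontents}

\section{Introduction}

This paper is about how much homological algebra it takes to turn a constructible sheaf into Lagrangian geometry. Throughout, $X$ is a closed connected real analytic manifold of dimension $n\geq1$, and coefficients are complex. Nadler and Zaslow~\cite{NZ} embed the constructible derived category of $X$ in the derived Fukaya category of $T^*X$. Their functor takes values in twisted complexes of branes, with no control on the number of terms. We show that three terms always suffice.

We use the form of the correspondence due to Ganatra, Pardon and Shende~\cite{GPS3}. Let $T^\infty X$ be the cosphere bundle at infinity. A \emph{stop} is a closed subanalytic isotropic subset $\Lambda\subset T^\infty X$. A \emph{brane} is an embedded exact Lagrangian $L\subset T^*X$, cylindrical near infinity and possibly disconnected, with a grading, a relative pin structure and a flat vector bundle of finite rank. The branes whose boundary $L^\infty$ avoids $\Lambda$ are the objects of the partially wrapped Fukaya category $\CW(\Lambda)$.

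On the other side is the category $Sh_\Lambda(X)$ of complexes of sheaves whose singular support at infinity lies in $\Lambda$. Its compact objects correspond to the summands of twisted complexes over $\CW(\Lambda)$. They include all bounded constructible complexes in $Sh_\Lambda(X)$, and every bounded constructible complex occurs for some $\Lambda$.

Here is our main result.

\begin{thm}\label{main}
For every stop $\Lambda$, every object of $Tw\,\CW(\Lambda)$ is isomorphic to a twisted complex whose terms are three branes $L_1,L_2,L_3$. So is the object corresponding to any bounded constructible complex in $Sh_\Lambda(X)$. The $L_i$ may be taken pairwise disjoint, diffeomorphic to open subsets of $X$, and with flat bundles of rank one.
\end{thm}

No direct summands are taken in the theorem. The number three cannot be lowered even if summands are allowed.

\begin{thm}\label{sharp}
Let $\Lambda$ be any stop, and set $d=n+1$.
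\begin{enumerate}
\item The complex $\C_X\oplus\C_X[d]$ does not correspond to a summand of a brane.
\item If $X$ is orientable with odd Euler characteristic, then $\C_X\oplus\C_X[d]\oplus\C_X[2d]$ does not correspond to a summand of a twisted complex of two branes.
\end{enumerate}
\end{thm}

The rest of the introduction reviews earlier work, outlines the proofs, and records what we leave open.

\subsection{Branes and twisted complexes}

Nadler~\cite{Nad} proved that the embedding of~\cite{NZ} is an equivalence, and~\cite{GPS3} extended the equivalence to the wrapped setting. These results express an object through the generators attached to a triangulation. Grouping the generators by the dimension of the simplex gives $n+1$ terms, each a direct sum of generators. The same count underlies the bound of Bai and C\^ot\'e~\cite{BC} on the Rouquier dimension. See also Hanlon, Hicks and Lazarev~\cite{HHL}, and, in the filtered setting, Guillermou, Viterbo and Zhang~\cite{GVZ}. For the torus, no finite set of generators does better than $n+1$~\cite{BC}. We know of no smaller general bound in the literature when arbitrary embedded branes are allowed.

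There are also results in which particular twisted complexes are made geometric. The surgery triangle of~\cite{GPS2} realizes the cone on a short Reeb chord by an embedded Lagrangian. Lazarev~\cite{La} relates algebraic presentations of wrapped categories to Weinstein presentations. On surfaces, Haiden, Katzarkov and Kontsevich~\cite{HKK} represent all indecomposable objects by immersed curves with local systems.

\subsection{Summary}

Set $m=\lceil n/2\rceil$. The proof of Theorem~\ref{main} has three steps.

First, we cut a constructible complex into three layers. Each layer is a direct sum of complexes of projectives that occupy at most $m$ consecutive degrees. We start from the familiar filtration by cycles and boundaries, as in~\cite{Rou}, cut both resolutions in half, and observe that the two middle pieces do not interact.

Second, we realize each summand as the twisted chain complex of an $m$-dimensional polyhedron over $X$, relative to its vertices. The polyhedron is built from Eilenberg--MacLane spaces. It carries unwanted summands as well, but these cancel between adjacent layers.

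Third, we embed. A polyhedron of dimension $m$ need not embed in $X$. But once its vertices are removed, it shrinks onto a spine of dimension $m-1<n/2$, and a neighborhood of the spine does embed. A small amount of geodesic flow ensures that moving it into general position does not change the object. We then thicken the image to a domain with cusps along its boundary, and take the graph of a differential over this domain.

Theorem~\ref{sharp} rests on one constraint: an endomorphism of an embedded brane that factors through the zero section has degree between $0$ and $n$.

\subsection{Further questions}

For each $X$, the least number of branes that suffices for all objects is two or three. It is two for the circle, and three for $\C P^{2k}$ with $k\geq1$. We do not determine it for every $X$. Also, our theorems concern the cylindrical branes of~\cite{GPS3}. We do not prove the corresponding statement for the original model of~\cite{NZ}, in which branes may be singular at infinity.

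\section{Twisted complexes}

\subsection{Layers}

We say that an object $F$ of a triangulated category \emph{has layers} $P_1,\dots,P_r$ if there are morphisms $0=F_0\to F_1\to\dots\to F_r\simeq F$ with cones $P_1,\dots,P_r$. Layers are compatible with direct sums and exact functors. An object of $Tw\,\CW(\Lambda)$ whose layers are $r$ branes is isomorphic to a twisted complex with those $r$ terms.

\subsection{Cancellation}

Let $\CR$ be a class of objects closed under shifts and finite direct sums. We say that $P$ is \emph{stably in} $\CR$ if $P\oplus R\simeq R'$ for some $R,R'\in\CR$. This property is preserved by shifts and sums. If it holds for $P\oplus P'$ and for $P'$, then it holds for $P$.

\begin{lem}\label{cancel}
If $F$ has $r\geq2$ layers that are stably in $\CR$, then $F$ has $r$ layers in $\CR$.
\end{lem}

\begin{proof}
The zero object has layers $R,R[1]$ in any two consecutive positions, with all other layers zero. So we may add any $R\in\CR$ to any layer of $F$, at the cost of adding a shift of $R$ to an adjacent layer. Do this once for each layer.
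\end{proof}

\section{Subanalytic sets}

We collect the tame topology used below. Our reference is~\cite{vdDM}.

\subsection{Background results}

We use freely the curve selection lemma, Hardt's triviality theorem, Thom's isotopy lemma, and the existence of nonnegative subanalytic $C^p$ functions with a prescribed closed subanalytic zero set. For a function $D$ on a space $M$, we write $M_{D\leq\eps}$ for the sublevel set, and similarly for other conditions on $D$.

Fix an analytic Riemannian metric on $X$ with distance function $\operatorname{dist}$. Fix also an analytic embedding of $X$ in a Euclidean space $\mathbb E$, and an analytic retraction $\varpi$ of a tubular neighborhood onto $X$. We need the following theorem of Czapla and Paw{\l}ucki~\cite{CP}, which refines that of Ohmoto and Shiota~\cite{OS}.

\begin{prop}\label{c1}
Given finitely many subanalytic subsets of $X$, there is a compatible subanalytic triangulation $h:|K|\to X$ that extends to a subanalytic $C^1$ map from a Euclidean neighborhood of $|K|$ to $\mathbb E$.
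\end{prop}

\subsection{Sublevel sets}

Let $M$ be a compact subanalytic set with a finite subanalytic partition. In the next lemma, $\CH$ is any bounded complex of sheaves whose cohomology is locally constant on the pieces. The choices do not depend on $\CH$, and the isomorphisms are natural in $\CH$.

\begin{lem}\label{sublevel}
Let $D_\delta:M\to\R_{\geq0}$, for $\delta\in[0,1]$, be a continuous subanalytic family of functions.
\begin{enumerate}
\item For all small $\eps>0$, restriction from $M_{D_0\leq\eps}$ or $M_{D_0<\eps}$ to $M_{D_0=0}$ is an isomorphism on $H^*(-;\CH)$.
\item For all but finitely many $\eps>0$, and then for all small $\delta>0$, we have
$H^*(M_{D_\delta\leq\eps};\CH)\simeq H^*(M_{D_0\leq\eps};\CH)$.
\end{enumerate}
\end{lem}

\begin{proof}
Suppose a function is locally trivial over an interval, compatibly with the partition. Then $\CH$ is constant in the direction of the interval, so restriction between the corresponding sublevel sets is an isomorphism on cohomology. By Hardt's theorem this applies to $D_0$ over some $(0,\eps_0)$. Passing to the direct limit proves (1).

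The map $(\delta,z)\mapsto(\delta,D_\delta(z))$ is locally trivial off a subanalytic set $\Gamma$ of dimension at most one. Discard the finitely many $\eps$ for which $(0,\eps)$ lies in the closure of $\Gamma_{\delta>0}$, and the finitely many at which $D_0$ is not locally trivial. For any other $\eps$, there is $\omega>0$ such that $D_\delta$ is locally trivial over $[\eps-2\omega,\eps+\omega]$ for all small $\delta\geq0$. Once $|D_\delta-D_0|\leq\omega$, we have
$$
M_{D_\delta\leq\eps-2\omega}\subset M_{D_0\leq\eps-\omega}\subset M_{D_\delta\leq\eps}\subset M_{D_0\leq\eps+\omega}.
$$
The composite of any two consecutive restriction maps is an isomorphism. Hence all three are isomorphisms, and (2) follows.
\end{proof}

\section{Constructible sheaves}

Fix a subanalytic triangulation $K$ of $X$. In this section complexes are graded homologically. Recall that $m=\lceil n/2\rceil$, so that
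$$
n\leq2m\leq n+1.
$$

\subsection{Projective objects}

Write $\sigma\leq\tau$ if $\sigma$ is a face of $\tau$. Let $D(K)$ be the bounded $K$-constructible derived category. Taking stalks identifies it with the bounded derived category of finite-dimensional representations of this poset~\cite[\S8.1]{KS}. The indecomposable projectives are the sheaves $P_\sigma$, whose stalk on $\tau$ is $\C$ if $\sigma\leq\tau$ and zero otherwise. They satisfy $\Hom(P_\sigma,\CG)=\CG_\sigma$. The global dimension is at most $n$.

An object has \emph{width at most $k$} if it is isomorphic to a complex of projectives in $k$ consecutive degrees.

\begin{lem}\label{three}
Every object of $D(K)$ has three layers, each of which is a direct sum of objects of width at most $m$.
\end{lem}

\begin{proof}
Represent the object by a bounded complex of projectives, with cycles $\CZ_j$ and boundaries $\CB_j$ in degree $j$. It is the cone of a morphism
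$$
\partial:\bigoplus_j\CB_j[j]\to\bigoplus_i\CZ_i[i].
$$
Since $\CB_j$ and $\CZ_i$ are subobjects of projectives, they have projective resolutions in degrees $[0,n-1]\subset[0,2m-1]$. Replace them by these resolutions and represent $\partial$ by a chain map. We may take its components with $i<j$ to be zero, since negative Ext groups vanish.

Each resolution has a subcomplex in degrees $[0,m-1]$ with quotient in degrees $[m,2m-1]$. Let $\CB',\CZ'$ be the sums of the shifted subcomplexes, and $\CB'',\CZ''$ the sums of the shifted quotients. The summand $\CB'_j[j]$ lies in degrees at most $j+m-1$, so $\partial$ maps it into $\CZ'$. Thus the cone is filtered with layers
$$
\CZ',\qquad\CZ''\oplus\CB'[1],\qquad\CB''[1].\qedhere
$$
\end{proof}

\subsection{Labelled complexes}

\begin{dfn}
A \emph{labelled complex} is a finite simplicial complex $Z$ with a simplicial map to the barycentric subdivision $K'$. We write $f:Z\to X$ for the resulting map. The \emph{label} $\ell(s)$ of a simplex $s$ of $Z$ is the open simplex of $K$ that contains the image of the interior of $s$.
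\end{dfn}

The simplices with label at most $\tau$ form a subcomplex $Z_\tau$. For a local system $E$ on $Z$, the chain complexes $C_*(Z_\tau;E)$ form an object $C(Z;E)$ of $D(K)$. It is a complex of projectives, with a summand $P_{\ell(s)}\otimes E_s$ for each simplex $s$. Let $\ol C(Z;E)$ be its quotient by the terms of degree zero, and let $Z^0$ be the set of vertices. Computing with cellular cochains gives
\begin{equation}\label{corep}
\Hom^*(\ol C(Z;E),\CG)\simeq H^*(Z,Z^0;E^\vee\otimes f^*\CG),\qquad\CG\in D(K).
\end{equation}

More generally, consider a CW complex whose cells are labelled by simplices of $K$, so that each cell is attached to cells with smaller or equal labels. Then $Z_\tau$ and $C(Z;E)$ are defined in the same way. If it is finite, we can replace it by a labelled complex of the same dimension without changing the homotopy type of the diagram $(Z_\tau)$. To do so, take the cells one at a time. Approximate the attaching map of a cell with label $\tau$ by a simplicial map into $Z_\tau$, and attach the simplicial mapping cone with label $\tau$. At the end, subdivide, and send the barycenter of $s$ to that of its label.

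\begin{dfn}
Let $\CR$ be the class of finite direct sums of shifts of the objects $\ol C(Z;E)$, where $\dim Z\leq m$ and $E$ has rank one.
\end{dfn}

A single edge mapped to the barycenter of $\sigma$ gives $P_\sigma[1]$. So $\CR$ contains every complex of projectives with zero differential.

\subsection{Realization}

We now show that objects of width at most $m$ are stably in $\CR$. The first lemma trades the complex numbers in the differential for holonomies.

\begin{lem}\label{special}
Let $P$ be a complex of projectives in degrees $[1,k]$. There are a lattice $\Pi$, a nontrivial character $\chi:\Pi\to\C^*$, and a complex $\tilde P$ in the same degrees, with the following properties. The terms of $\tilde P$ are finite sums of the $P_\sigma$ with $\Z[\Pi]$ in place of $\C$. The complex $\tilde P\otimes_\chi\C$ is the sum of $P$ and a complex with zero differential.
\end{lem}

\begin{proof}
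The matrix entries of the differential $\partial$ generate a field $\mathbb K\subset\C$. It is finite over a purely transcendental subfield $\mathbb K_0=\Q(t_1,\dots,t_a)$. Let $b_1,\dots,b_e$ be a basis of $\mathbb K$ over $\mathbb K_0$. Regard the $\mathbb K$-form of $P$ as a complex over $\mathbb K_0$, adjoin variables $y_i,y_i'$, and replace $\partial$ by $b\partial$, where $b=\sum(y_i-y_i')b_i$. This still squares to zero. After multiplication by a nonzero polynomial in $t$, its entries lie in $\Z[t,y,y']$.

The algebra $\C\otimes_{\mathbb K_0}\mathbb K$ is a product of copies of $\C$, one for each $\mathbb K_0$-embedding of $\mathbb K$. Give the $y_i,y_i'$ nonzero complex values so that $b$ becomes the idempotent belonging to the inclusion $\mathbb K\subset\C$. The complex then splits into $e$ summands. One is $P$ with its differential rescaled, and the others have zero differential. Take $\Pi$ to be free abelian on $t,y,y'$ and one further generator, which $\chi$ sends to $-1$.
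\end{proof}

\begin{lem}\label{model}
Suppose $k\geq2$ and $P=\tilde P\otimes_\chi\C$, with $\tilde P$ and $\chi$ of the above form. There are a labelled complex $Z$ of dimension at most $k$ and a rank one local system $E$ such that
$$
C(Z;E)\simeq P\oplus P',\qquad H_0(P')=H_1(P')=0.
$$
\end{lem}

\begin{proof}
(1) (An infinite model) Let $V_\tau$ be the simplicial $\Z[\Pi]$-module attached to the stalk $\tilde P_\tau$ by the Dold--Kan correspondence. It is connected. The map $[v]\mapsto\exp(v)$ defines a map of simplicial vector spaces
$$
\Q[V_\tau]\to\prod_{q\geq0}\Sym^q(V_\tau\otimes\Q),
$$
which is $\Pi$-equivariant and natural in $\tau$. The $q$th factor has no homotopy below degree $q$. The homotopy groups of each side form the free graded commutative algebra on $\pi_*V_\tau\otimes\Q$; for the left side see~\cite[Appendix]{MM}. The map is multiplicative, and it is the identity on generators modulo terms with $q\geq2$. So it is a weak equivalence.

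Let $M_\tau$ be the Borel construction of the action of $\Pi$ on $|V_\tau|$. Let $E$ be the local system pulled back from $B\Pi$ for which
$$
C_*(M_\tau;E)\simeq\C_\chi\otimes^L_{\Q[\Pi]}\Q[V_\tau].
$$
This splits naturally according to $q$. The part $q=0$ vanishes because $\chi$ is nontrivial. The part $q=1$ is $P_\tau$. The other parts have no homology below degree two.

(2) (A finite $1$-skeleton) Each $M_\tau$ is connected. Its fundamental group $H_1(\tilde P_\tau)\rtimes\Pi$ is finitely generated, because $H_1(\tilde P_\tau)$ is a finitely generated $\Z[\Pi]$-module. We build a CW complex $\tilde Z$ with labelled cells and compatible weak equivalences $\tilde Z_\tau\to M_\tau$. Start with one vertex for each $\tau$. Add finitely many edges with label $\tau$ to make $\tilde Z_\tau$ connected and surjective on fundamental groups. Then attach cells of dimension $2,3,\dots$ with label $\tau$ as in the usual CW approximation, completing each dimension for all $\tau$ before the next. The maps to $B\Pi$ agree, so $E$ pulls back to $\tilde Z$.

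Both $P$ and $C(\tilde Z;E)$ are bounded below complexes of projectives. So (1) gives chain maps $i:P\to C(\tilde Z;E)$ and $p:C(\tilde Z;E)\to P$, with $pi$ homotopic to the identity and $p$ an isomorphism on $H_0$ and $H_1$.

(3) (Truncation) Choose a finite subcomplex $Z\subset\tilde Z$ of dimension at most $k$ that contains the $1$-skeleton and the cells appearing in $i$. Include enough $2$-cells that the image of $C_2\to C_1$ is unchanged; finitely many suffice since $C_1$ is finite-dimensional. The restriction of $p$ to $C(Z;E)$ is still split, and still an isomorphism on $H_0$ and $H_1$. Finally, replace $Z$ by a labelled complex.
\end{proof}

\begin{prop}\label{layers}
Objects of width at most $m$ are stably in $\CR$. Every object of $D(K)$ has three layers in $\CR$.
\end{prop}

\begin{proof}
We induct on the width $k\leq m$. Objects of width one lie in $\CR$. For $k\geq2$, shift $P$ into degrees $[1,k]$. By Lemma~\ref{special}, we may assume that Lemma~\ref{model} applies.

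The object $P'$ is a summand of a complex of projectives in degrees at most $k$, and has no homology below degree two. Its minimal complex of projectives therefore lies in degrees $[2,k]$, so $P'$ is stably in $\CR$ by induction. Since $H_0(C(Z;E))=0$, the inclusion of the projective term $C_0$ of degree zero is null-homotopic. Hence
$$
\ol C(Z;E)\simeq P\oplus P'\oplus C_0[1],
$$
and $P$ is stably in $\CR$. The second assertion follows from Lemmas~\ref{three} and~\ref{cancel}.
\end{proof}

\section{The Fukaya category}

We recall the results we need from~\cite{GPS1,GPS2,GPS3}, and then compute the sheaves of a class of explicit branes.

\subsection{Background results}

We use the grading and background class on $T^*X$ determined by the cotangent fibers. The category $\CW(\Lambda)$ has the following properties~\cite{GPS1,GPS2}.

\begin{enumerate}
\item[(W1)] Its cohomology is $HW^*(L,L')=\varinjlim HF^*(L^w,L')$, the limit being over positive isotopies of $L$ that avoid $\Lambda$. Products are induced by Floer products. A positive isotopy is cofinal if its boundary leaves every compact subset of $T^\infty X\setminus\Lambda$. If $L$ or $L'$ is closed, wrapping has no effect. Branes that are isotopic away from $\Lambda$ are isomorphic.
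\item[(W2)] If $L^+$ is a small positive pushoff of $L$, then
$$HF^*((L^+,E),(L,E'))\simeq H^*(L;E^\vee\otimes E').$$
\item[(W3)] For stops $\Lambda\subset\Lambda'$, the functor $Tw\,\CW(\Lambda')\to Tw\,\CW(\Lambda)$ is the quotient by linking disks. In particular, it is essentially surjective.
\end{enumerate}

Write $\iota_\Lambda^*$ for the left adjoint to the inclusion of $Sh_\Lambda(X)$ in all sheaves. Write $Perf$ for the idempotent completion of $Tw$.

\begin{gps}[{\cite[Theorem 1.1]{GPS3}}]
The category $Sh_\Lambda(X)$ is compactly generated, and there is an equivalence
$$
\Phi_\Lambda:Perf\,\CW(\Lambda)^{op}\simeq Sh_\Lambda(X)^c.
$$
For $\Lambda\subset\Lambda'$, these equivalences intertwine stop removal with $\iota^*_\Lambda$. A cotangent fiber that avoids $\Lambda$ corepresents the stalk.
\end{gps}

It is also shown in~\cite{GPS3} that every stop lies in the conormal set $\Lambda_\CS$ of a subanalytic Whitney triangulation $\CS$. The objects of $Sh_{\Lambda_\CS}(X)$ are the complexes that are locally constant on the simplices, and the compact ones form $D(\CS)$.

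As in~\cite{NZ}, our branes carry flat bundles, while~\cite{GPS2,GPS3} are written without them. We use those papers with this standard enlargement. Weighting disks by holonomy does not affect the analysis. Nor does it change the triangulated envelope: the generation theorem of~\cite{GPS2} is proved by repeated use of the wrapping exact triangle, and in the presence of a flat bundle each linking disk in that triangle is tensored with a fiber of the bundle.

\subsection{The sheaf of a brane}

The next lemma follows the treatment of infinitesimal wrapping in~\cite{GPS3}. Let $L$ be a brane whose boundary $L^\infty$ is real analytic, and let $L^-$ be a small negative pushoff. Using $L^\infty$ itself as a stop, set
$$
\CF_L=\Phi_{L^\infty}(L^-)\in Sh_{L^\infty}(X).
$$

\begin{lem}\label{sheafofbrane}
The stalk of $\CF_L$ at a point $x$ outside the projection of $L^\infty$ is $HF^*(L,T^*_xX)$. If $\Lambda$ is a stop disjoint from $L^\infty$, then $\Phi_\Lambda(L)\simeq\iota_\Lambda^*\CF_L$.
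\end{lem}

\begin{proof}
The positive isotopy from $L^-$ toward $L$ is cofinal for the stop $L^\infty$. This gives the first assertion.

The same isotopy is cofinal for $\Lambda'=\Lambda\cup L^\infty$. So for every $L'\in\CW(\Lambda')$, the group $HW^*(L^-,L')$ is unchanged when we remove $\Lambda$ from the stop. In other words, the unit
$$
\Phi_{\Lambda'}(L^-)\to\iota^*_{L^\infty}\Phi_{\Lambda'}(L^-)=\CF_L
$$
becomes an isomorphism after applying $\Hom^*(\Phi_{\Lambda'}(L'),-)$. These objects generate, so the unit is an isomorphism. Now apply $\iota^*_\Lambda$, and use that $L^-\simeq L$ in $\CW(\Lambda)$.
\end{proof}

\subsection{Cusped domains}

Consider the plane region
$$
\Theta=\{(w,u)\mid w>0,\ -w^{3/2}\leq u<w^{3/2}\}.
$$
Its frontier consists of the origin and two arcs. Let $\CT$ be a subanalytic Whitney triangulation of $X$. A map $\rho=(w,u):X\to\R^2$ is \emph{admissible} if its restriction to each stratum is transverse to the origin and to both arcs. We then call $A=\rho^{-1}(\Theta)$ a \emph{cusped domain}. For a local system $E$ on $A$, we write $E_A$ for its extension by zero.

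\begin{prop}\label{cusp}
Let $\Lambda\subset\Lambda_\CT$ be a stop, and let $\rho$ be analytic and admissible. There is an embedded exact cylindrical Lagrangian $L$, avoiding $\Lambda$ and diffeomorphic to the interior $A^\circ$, with the following property. For any component $A_0$ of $A$, any rank one local system $E$ on $A_0$ and any $j\in\Z$, the corresponding component $L_0$ of $L$ has a brane structure of rank one with
$$
\Phi_\Lambda(L_0)\simeq\iota^*_\Lambda E_{A_0}[j].
$$
\end{prop}

\begin{proof}
(1) (A graph) The formula $(w,u)=(t^2+s,\ t^3+\frac32st)$ is a homeomorphism from the half-plane $s\geq0$ to $\ol\Theta$, and a diffeomorphism on interiors. It makes $t$ a function on $\ol A$, and on $A^\circ$ we have
$$
3s\,dt=2\,du-3t\,dw.
$$
By admissibility, the map $(x,t)\mapsto\rho(x)-(t^2,t^3)$ is a submersion along its zero set. Hence
$$
\{(x,t)\mid u=\tfrac32wt-\tfrac12t^3,\ w\geq t^2\}
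$$
is a compact manifold with boundary, and $s=w-t^2$ is a defining function for the boundary. It follows that the closure of the graph $\Gamma_{dt}$ in the fiberwise compactification of $T^*X$ is a copy of this manifold, transverse to infinity. Its boundary is the analytic Legendrian
$$
\Lambda_A=\{(x,[2\,du-3t\,dw])\mid\rho(x)=(t^2,t^3)\}.
$$
Indeed, the boundary is immersed in $X$ where $t\neq0$. Where $t=0$, the kernel of the projection is spanned by $\partial_t$, and the covector turns with $t$ since $du$ and $dw$ are independent. Admissibility also shows that $\Lambda_A$ avoids $\Lambda_\CT$.

(2) (A cylindrical end) Choose coordinates $(q,p,z)$ from $J^1\Lambda_A$ on a small neighborhood of $\Lambda_A$. On the cone over it, the Liouville form is $r(dz-p\,dq)$, where $r$ is a radial coordinate. The cone is thus an open subset of $T^*(\Lambda_A\times\R_+)$ with fiber coordinates $(rp,z)$. For large $r$, step (1) shows that $\Gamma_{dt}$ is the graph of a one-form $rp\,dq+z\,dr$ with $p,z=O(1/r)$. By exactness this form is $dg$, and $g=O(\log r)$.

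Replace $g$ by $\varphi(r/R)g$, where $\varphi$ is a cutoff equal to $1$ on $[0,1]$ and $0$ on $[2,\infty)$. The new coordinates satisfy $p,z=O(\log r/r)$, so for large $R$ the new graph stays in the cone. We obtain an embedded exact Lagrangian $L$, cylindrical over $\Lambda_A$. It agrees with $\Gamma_{dt}$ outside the preimage of a small neighborhood of $\partial A$. Being isotopic to a graph, it admits a grading and a relative pin structure. From now on we treat one component, and so assume that $A$ is connected.

(3) (The sheaf) Give $L$ a flat line bundle $E$. The sheaf $\CF_L$ is locally constant off $\partial A$. By Lemma~\ref{sheafofbrane}, it vanishes off $\ol A$, and on $A^\circ$ it has rank one in a single degree. We adjust the grading to make this degree zero.

Suppose that near a smooth hypersurface, the singular support of a sheaf lies in one of the two conormal directions. Then the stalk on the hypersurface agrees with the stalk on the side to which that direction points. The covector of $\Lambda_A$ points out of $A$ along $u=w^{3/2}$, and into $A$ along $u=-w^{3/2}$. At a point where $\rho=0$, the covector $dw$ is not in the singular support, while $\CF_L$ is supported in $w\geq0$. So the stalk vanishes there. Altogether $\CF_L\simeq E'_A$ for a rank one local system $E'$ on $A$.

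(4) (Holonomy) It remains to see that every $E'$ occurs. Both $E$ and $E'$ are points of the variety $\Hom(H_1(L;\Z),\C^*)$. Take Floer complexes with coefficients in the tautological line bundle over $\C[H_1(L;\Z)]$. This gives a $\CW(\Lambda_A)$-module, and hence a sheaf, with coefficients in that ring. Its stalks on $A^\circ$ are free of rank one, and it specializes to $\CF_L$ for every $E$. So $E\mapsto E'$ is a morphism of varieties.

By (W1) and (W2), the morphisms of degree zero from $(L^-,E_1)$ to $(L^-,E_2)$ in $\CW(\Lambda_A)$ are $H^0(L;E_1^\vee\otimes E_2)$. These are nonzero exactly when $E_1\simeq E_2$. So $E\mapsto E'$ is injective, and hence surjective by the Ax--Grothendieck theorem~\cite{Ax}. Lemma~\ref{sheafofbrane} completes the proof.
\end{proof}

\section{Embedding of labelled complexes}

In this section we turn the objects of $\CR$ into branes. Fix a subanalytic Whitney triangulation $\CS$, and a triangulation $K$ refining it as in Proposition~\ref{c1}.

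\subsection{Preliminaries}

For $\eps$ less than the injectivity radius, let $p_1,p_2$ be the projections of $\{\operatorname{dist}\leq\eps\}\subset X\times X$. Set
$$
T_\eps\CG=p_{1*}p_2^*\CG.
$$
The stalk of $T_\eps\CG$ at $x$ is the cohomology of $\CG$ on the closed $\eps$-ball about $x$. Restriction to the center gives a map $T_\eps\CG\to\CG$. By Guillermou, Kashiwara and Schapira~\cite{GKS}, the functor $T_\eps$ is an equivalence that moves singular supports by the normalized geodesic flow $\gamma_{-\eps}$.

For a subanalytic map $g:Z\to X$ from a compact polyhedron and a sheaf $\CH$ on $Z$ that is locally constant on simplices, proper base change gives
\begin{equation}\label{basechange}
H^*(Z;\CH\otimes g^*T_\eps\CG)\simeq H^*(\{(z,x)\mid\operatorname{dist}(g(z),x)\leq\eps\};\CH\boxtimes\CG).
\end{equation}
We apply Lemma~\ref{sublevel} to the right side, with the distance truncated below the injectivity radius so that it is subanalytic. By part (1) of that lemma, there is $\eps_0>0$ such that
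\begin{equation}\label{small}
H^*(\kappa;T_\eps\CG)\xrightarrow{\sim}H^*(\kappa;\CG)
\end{equation}
for all $\eps<\eps_0$, all $\CG\in D(K)$, and all closed simplices $\kappa$ of the second barycentric subdivision $K''$.

\subsection{General position}

Let $Z$ be a labelled complex of dimension at most $m$. Choose an interior point in each simplex so that the resulting derived subdivision $Z'$ maps simplicially to $K''$. The \emph{spine} $\Sigma\subset Z'$ is the subcomplex spanned by the vertices that are not vertices of $Z$. It meets an open $j$-simplex of $Z$ in dimension at most $j-1$, and misses $Z^0$.

Realize $Z$ in the Euclidean space spanned by its vertices. By Proposition~\ref{c1}, $f$ extends to a $C^1$ map near $Z$. For a small affine map $\nu$ from this space to $\mathbb E$, set $f_\nu=\varpi\circ(f+\nu)$.

\begin{lem}\label{generic}
For generic $\nu$, the map $f_\nu$ is injective on a neighborhood of $\Sigma$ in $Z$.
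\end{lem}

\begin{proof}
For distinct $z,z'\in\Sigma$, the equation $f_\nu(z)=f_\nu(z')$ has codimension $n$ in $\nu$. Since $2\dim\Sigma\leq2m-2<n$, a generic $f_\nu$ is injective on $\Sigma$.

Now let $z\in\Sigma$ lie in an open simplex $s$ of dimension $j\geq1$. For simplices $s_1,s_2$ with $s$ as a face, the sum $V$ of their tangent spaces has dimension at most $2m-j$. The condition that $df_\nu(z)$ is not injective on $V$ has codimension at least
$$
n-(2m-j)+1\geq j
$$
in $\nu$, while $z$ varies in dimension at most $j-1$. So for generic $\nu$ the condition never holds. The difference of any two points of $Z$ near $z$ lies in one of the spaces $V$. Since $f_\nu$ is $C^1$, it is therefore injective on $Z$ near $z$. A map that is injective on a compact set, and locally injective at each of its points, is injective on a neighborhood of the set.
\end{proof}

Let $\beta:Z'\to[0,1]$ be the simplicial function equal to $1$ on $Z^0$ and $0$ on $\Sigma$. Set
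$$
Y=Z_{\beta\leq1/2},\qquad N=Z_{\beta\geq1/2},\qquad Y'=Y\cap N.
$$

\begin{prop}\label{embed}
There is $\eps\in(0,\eps_0)$ with the following property. For every labelled complex $Z$ of dimension at most $m$, there is a subanalytic embedding $g:Y\to X$ such that
$$
H^*(Y,Y';E^\vee\otimes g^*T_\eps\CG)\simeq\Hom^*(\ol C(Z;E),\CG)
$$
for all local systems $E$ on $Z$, naturally in $\CG\in D(K)$.
\end{prop}

\begin{proof}
The closed star $St(v)$ in $Z'$ of a vertex $v\in Z^0$ is a cone with base in $\Sigma$. For $\eta\in[0,1/2]$, define $c_\eta:Z\to Z$ by moving points along the rays of these cones. The coordinate $\beta$ changes by the function that fixes $0$ and $1$, sends $1/2$ to $\eta$, and is linear in between. For $\eta>0$, the map $c_\eta$ is a homeomorphism taking $Y$ to $Z_{\beta\leq\eta}$. The map $c_0$ has contractible fibers, and takes the components of $N$ homeomorphically to the stars $St(v)$.

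The pairs $(\nu,\eta)$ with $\eta>0$ for which $f_\nu c_\eta$ is injective on $Y$ form a subanalytic set. By Lemma~\ref{generic}, its closure contains $(0,0)$. Curve selection gives a continuous subanalytic family $g_\delta:Z\to X$, with $g_0=fc_0$ and with $g_\delta$ injective on $Y$ for $\delta>0$.

Fix such a family for each of the countably many $Z$. Apply Lemma~\ref{sublevel}(2) to~\eqref{basechange}, with $\CH$ the extension by zero of $E^\vee$ from $Z\setminus N$. Each $Z$ excludes finitely many $\eps$, and we choose $\eps<\eps_0$ outside all of these sets. For small $\delta$, excision and the lemma give
$$
H^*(Y,Y';E^\vee\otimes g_\delta^*T_\eps\CG)\simeq H^*(Z,N;E^\vee\otimes g_0^*T_\eps\CG).
$$

It remains to compute the right side. Since $c_0$ is homotopic to the identity, $E\simeq c_0^*E$. So the right side is the cohomology of the fiber of the restriction map
$$
R\Gamma(Z;E^\vee\otimes f^*T_\eps\CG)\to\bigoplus_vR\Gamma(St(v);E^\vee\otimes f^*T_\eps\CG).
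$$
Each closed simplex of $Z'$ maps onto a simplex of $K''$ with convex fibers. By~\eqref{small} and Mayer--Vietoris, we may therefore replace $T_\eps\CG$ by $\CG$ in both terms. The sections of $E^\vee\otimes f^*\CG$ over $St(v)$ are its stalk at $v$. Now~\eqref{corep} gives the assertion.
\end{proof}

\subsection{Thickening}

We next replace an embedded pair by a cusped domain. The first step is modelled on the smoothing of boundaries in~\cite[\S4.5]{NZ}.

\begin{lem}\label{thicken}
Let $Y'\subset Y$ be compact subanalytic subsets of $X$, let $U$ be a neighborhood of $Y$, and let $\CT$ be a subanalytic Whitney triangulation. There is an analytic admissible map whose cusped domain $A$ has closure in $U$ and satisfies
$$
\Hom^*(E_A,\CH)\simeq H^*(Y,Y';E^\vee\otimes\CH)
$$
for all local systems $E$ on $U$, naturally in $\CH\in D(\CT)$.
\end{lem}

\begin{proof}
Choose nonnegative subanalytic $C^3$ functions $a,b$ with zero sets $Y,Y'$, and set $\rho_0=(a,b)$. The critical values of $\rho_0$ on the strata form a subanalytic set of dimension at most one. After multiplying $b$ by a generic constant, the point $(\eta,\eta)$ lies outside the closure of this set for all small $\eta>0$. Small $\eta$ is also a regular value of $a$ and of $b$ on each stratum. Let $\Omega$ be the quadrant $\{a<\eta,\ b\geq\eta\}$. Then
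$$
\rho_0^{-1}(\Omega)=X_{a<\eta}\setminus X_{\max(a,b)<\eta}.
$$
By Lemma~\ref{sublevel}(1), this set has the required property in place of $A$ when $\eta$ is small. Moreover,
$$
\Hom^*(E_{\rho_0^{-1}\Omega},\CH)\simeq\Hom^*(\C_\Omega,\CH'),\qquad\CH'=\rho_{0*}(E^\vee\otimes\CH).
$$

The sheaf $\CH'$ is constant on a small disk of regular values about the corner of $\Omega$. Within this disk, bend the two sides of $\Omega$ inward so that they meet in a semicubical cusp. This removes two slivers, each homeomorphic to $(0,1)\times[0,1)$. They have no compactly supported cohomology. By Verdier duality, removing them does not change morphisms to $\CH'$. The new region is carried to $\Theta$ by a diffeomorphism $\psi$ of the plane, and $\psi\rho_0$ is admissible.

Finally, approximate $\psi\rho_0$ in the $C^1$ topology by an analytic map. Admissibility is an open condition, so it holds along the straight path between the two. By Thom's isotopy lemma, the resulting family of cusped domains is trivial, compatibly with $\CT$. Hence the morphism groups are unchanged along the path.
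\end{proof}

\subsection{Conclusion}

\begin{proof}[Proof of Theorem~\ref{main}]
Choose $\CS$ with $\Lambda\subset\Lambda_\CS$. Every object of $Tw\,\CW(\Lambda)$ comes from $Tw\,\CW(\Lambda_\CS)$ by (W3). A bounded constructible complex in $Sh_\Lambda(X)$ lies in $D(\CS)$ and is fixed by $\iota^*_\Lambda$, so it comes from $Perf\,\CW(\Lambda_\CS)$. It therefore suffices to treat all objects of $Perf\,\CW(\Lambda_\CS)$.

Take $\eps$ from Proposition~\ref{embed}, and set $\Lambda_1=\gamma_{-\eps}(\Lambda_\CS)$. Cutting off the geodesic flow near the zero section gives a Hamiltonian diffeomorphism that identifies $\CW(\Lambda_\CS)$ with $\CW(\Lambda_1)$. So it suffices to treat $Perf\,\CW(\Lambda_1)$. This corresponds under $\Phi_{\Lambda_1}$ to
$$
Sh_{\Lambda_1}(X)^c=T_\eps D(\CS).
$$

Let $\CF\in D(\CS)\subset D(K)$. By Proposition~\ref{layers}, it has layers $R_1,R_2,R_3\in\CR$. Hence $T_\eps\CF$ has the layers $T_\eps\iota^*_{\Lambda_\CS}R_i$.

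Let $Z$ be the disjoint union of all the labelled complexes occurring in the $R_i$. Embed the associated pair $(Y,Y')$ in $X$ by Proposition~\ref{embed}. Choose a neighborhood $U$ of $Y$ that retracts onto it, and a subanalytic Whitney triangulation $\CT$ with $\Lambda_1\subset\Lambda_\CT$. Lemma~\ref{thicken} gives a cusped domain $A$, and Proposition~\ref{cusp} gives a Lagrangian $L$.

Consider one of the labelled complexes $Z_0$ with its line bundle $E$. Extend $E$ by zero to $Z$, and carry it to $U$. Let $A_0$ be the union of the components of $A$ on which it is nonzero. Naturally in $\CG\in D(\CS)$, we have
\begin{align*}
\Hom^*(T_\eps\iota^*_{\Lambda_\CS}\ol C(Z_0;E),T_\eps\CG)
&\simeq\Hom^*(\ol C(Z_0;E),\CG)\\
&\simeq H^*(Y,Y';E^\vee\otimes T_\eps\CG)\\
&\simeq\Hom^*(\iota^*_{\Lambda_1}E_{A_0},T_\eps\CG).
\end{align*}
By Proposition~\ref{cusp}, $\iota^*_{\Lambda_1}E_{A_0}$ is the image of a brane supported on the corresponding components of $L$, and the same holds for any shift of it. In particular it is compact. Yoneda's lemma in $T_\eps D(\CS)$ identifies it with $T_\eps\iota^*_{\Lambda_\CS}\ol C(Z_0;E)$.

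A disjoint union of branes is their direct sum. Grouping the components of $L$ according to the three layers, we obtain disjoint branes $L_i$ with $\Phi_{\Lambda_1}(L_i)\simeq T_\eps\iota^*_{\Lambda_\CS}R_i$. So the object corresponding to $T_\eps\CF$ is a twisted complex with terms $L_1,L_2,L_3$.
\end{proof}

\begin{rmk}
If $n$ is odd, a single representation of the poset has width at most $n+1=2m$. A direct sum of shifts of such objects then has two layers in $\CR$, and the proof gives two branes. When $n=1$, every object of $D(K)$ is such a sum.
\end{rmk}

\section{Lower bounds}

We now prove Theorem~\ref{sharp}. Fix a stop $\Lambda$, and write $\Phi=\Phi_\Lambda$.

\subsection{Factoring through the zero section}

\begin{lem}\label{degree}
Let $L$ be a brane. A composition $\Phi(L)\to\C_X\to\Phi(L)$ of homogeneous morphisms vanishes unless its degree lies in $[0,n]$.
\end{lem}

\begin{proof}
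Applying Proposition~\ref{cusp} to a constant map into the interior of $\Theta$ shows that $\C_X\simeq\Phi(Q)$ for a brane $Q$ supported on the zero section. Since $Q$ is closed, $HW^*(L,Q)=HF^*(L^+,Q)$ and $HW^*(Q,L)=HF^*(Q,L)$. So their product factors through $HF^*(L^+,L)$. By (W2), this is the cohomology of the $n$-manifold $L$ with coefficients in a flat bundle.
\end{proof}

\subsection{Copies of the constant sheaf}

\begin{proof}[Proof of Theorem~\ref{sharp}]
The complex $\C_X\oplus\C_X[d]$ has a nonzero endomorphism of degree $d$ that factors through $\C_X$. So does any object that has it as a summand. Since $d>n$, Lemma~\ref{degree} proves (1).

For (2), suppose the complex is a summand of $\CG$, and that there is an exact triangle
$$
\CB\xrightarrow{\,b\,}\CG\xrightarrow{\,a\,}\CA\xrightarrow{[1]}
$$
in which $\CA$ and $\CB$ are images of branes. For $i=0,1,2$, let $v_i:\C_X\to\CG$ and $p_i:\CG\to\C_X$ be the inclusion and projection of the summand $\C_X[i\cdot d]$. They have degrees $-i\cdot d$ and $i\cdot d$, and $p_iv_i=1$. Let $h=\dim H^*(X)$, and define graded subspaces of $H^*(X)$ by
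$$
I_i=\{p_ibx\mid x\in\Hom^*(\C_X,\CB)\},\qquad
J_i=\{yav_i\mid y\in\Hom^*(\CA,\C_X)\}.
$$

Let $i\neq j$, and let $x$ be homogeneous with $p_ibx\neq0$. The endomorphism $xp_jb$ of $\CB$ has degree in $[0,n]+(j-i)d$, which is disjoint from $[0,n]$. It vanishes by Lemma~\ref{degree}, and so $(p_ibx)(p_jbx')=0$ for all $x'$. Thus $I_iI_j=0$. The same argument with $av_jy$ shows that $J_jJ_i=0$. By Poincar\'e duality,
$$
\dim I_i+\dim I_j\leq h,\qquad\dim J_i+\dim J_j\leq h.
$$

Next suppose that $z\in H^*(X)$ is orthogonal to $J_i$ under the Poincar\'e pairing. By Verdier duality, composition and integration over $X$ identify $\Hom^*(\CA,\C_X)$ with the graded dual of $\Hom^*(\C_X,\CA)$. Hence $av_iz=0$. So $v_iz=bx$ for some $x$, and $z=p_ibx$ lies in $I_i$. Therefore
$$
\dim I_i+\dim J_i\geq h.
$$

These inequalities force $\dim I_i+\dim I_j=h$ for each of the three pairs $i\neq j$. Hence $h=2\dim I_0$. But $h$ has the same parity as the Euler characteristic of $X$, a contradiction.
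\end{proof}

\end{document}
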